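# On $\mathcal B_n^{(1)}$, $\mathcal C_n^{(1)}$, $\mathcal D_n^{(1)}$, $\mathcal A_{2n}^{(2)}$ and $\mathcal A_{2n-1}^{(2)}$ Reflection $K$-Matrices at Arbitrary $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the symmetric invertible solutions of the boundary Yang–Baxter equation for five series of vertex models, for all $n\ge3$ and all $q^2\neq1$, roots of unity included. The list has the same form at every $q$ except $q^2=-1$. There we find exponentially many further families, which are not limits of solutions at other values of $q$, and solutions with $n+4$ free parameters.

## 1 Introduction

The trigonometric solutions of the Yang–Baxter equation for the non-exceptional affine Lie algebras are due to Bazhanov [1] and Jimbo [2]. Following Cherednik [3] and Sklyanin [4], an integrable boundary for these models is a solution of
$$R_{12}(x/y)K_1(x)R_{21}(xy)K_2(y)=K_2(y)R_{12}(xy)K_1(x)R_{21}(x/y).\tag{1}$$

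Malara and Lima-Santos [5] studied (1) by direct computation. For our five series they obtained general solutions with $n$ or $n+1$ parameters, some reductions, and diagonal solutions. Regelskis and Vlaar [6] found further solutions for the untwisted series from generalized Satake diagrams, with $q$ an indeterminate. They conjectured that these include all symmetric solutions with at most two non-zero entries in each row and column. They also settled $\mathcal A_{n-1}^{(1)}$ for $q$ not a root of unity [7]. Appel and Vlaar [8] constructed solutions in general representations, and Algethami and Mudrov [9] classified the constant twisted solutions of $GL$ type for $q^4\ne1$.

Here we allow every $q$ and assume neither regularity nor sparseness. We call a rational matrix function $K$ with $\det K\neq0$ *symmetric* if each $K_{ji}$ is a non-zero constant multiple of $K_{ij}$. The non-triangular solutions of [5] are of this kind.

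**Theorem.** *Let $n\ge3$ and $q\ne0,\pm1$. For each of the five series, every symmetric solution of (1) is equivalent, in the sense of Section 2.1, to one of the following:*

- *a general solution (12)–(14);*
- *a reduced solution of type I, (18)–(20), or of type II, (21);*
- *a diagonal solution (D0)–(D2);*
- *a special solution (23), (24) or (25).*

*Conversely, all these matrices solve (1).*

For generic $q$, families of these shapes occur in [5, 6]. What we add is completeness at every $q$, and the new solutions at $q^2=-1$. We use the intertwining method of [10] and the coideal attached to a given $K$-matrix [4, 11]. Our bookkeeping by loops and chords is similar to that of [9].

Section 2 sets up the equations. Sections 3, 4 and 5 derive the general, reduced and diagonal solutions. Section 6 treats the special cases, and Section 7 lists the results.

## 2 Reflection Equations

### 2.1 The $R$-matrices

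Let $N=2n+1$ for $\mathcal B_n^{(1)},\mathcal A_{2n}^{(2)}$ and $N=2n$ otherwise. Put $i'=N+1-i$ and $\omega=q-q^{-1}$. For odd $N$, let $m=n+1$ be the middle index. Up to a scalar, Jimbo's matrices on $V\otimes V$, $V=\mathbb C^N$, are
$$R(z)=1+\sum_{i,j}f_{ij}(z)E_{ij}\otimes E_{ji}+\sum_{i,j}\bar f_{ij}(z)E_{ij}\otimes E_{i'j'},\qquad \bar f_{ij}(z)=\frac{g_i}{g_j}f_{ji}(\xi/z),$$
$$f_{ij}(z)=\frac{\omega z^{\lceil (i-j)/N\rceil}}{1-z}\quad(i\not\equiv j),\qquad f_{ii}(z)=q-1+\frac{\omega z}{1-z}.$$
In $f_{mm}$ the constant $q-1$ is replaced by $\omega/2$. Congruences are modulo $N$. We let the indices run over $\mathbb Z$ by setting
$$g_{i+N}=\xi g_i,\qquad E_{i,j+N}=E_{i-N,j}=xE_{ij},\qquad K_{i+N,j}=K_{i,j+N}=xK_{ij}.$$
One has $g_{i+1}/g_i=q$ except at the *outer end* $\frac12$ and the *inner end* $\frac{N+1}2$:

| model | $\xi$ | $g_1/g_0$ | inner end |
|---|---|---|---|
| $\mathcal B_n^{(1)}$ | $q^{N-2}$ | $1$ | $g_m/g_n=g_{n'}/g_m=q^{1/2}$ |
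| $\mathcal A_{2n}^{(2)}$ | $-q^N$ | $-q^2$ | $g_m/g_n=g_{n'}/g_m=q^{1/2}$ |
| $\mathcal C_n^{(1)}$ | $q^{N+2}$ | $-q^2$ | $g_{n'}/g_n=-q^2$ |
| $\mathcal D_n^{(1)}$ | $q^{N-2}$ | $1$ | $g_{n'}/g_n=1$ |
| $\mathcal A_{2n-1}^{(2)}$ | $-q^N$ | $-q^2$ | $g_{n'}/g_n=1$ |

The matrix $R$ keeps its form in any system of representatives, and also when $i'$ is replaced by $i'+kN$. So every statement about one end applies to the other. Indices $i,j$ are *conjugate* if $i\equiv j'$. Two neighbours with equal $g$ form a *fork*. At $q^2=-1$, all models with the same $N$ have the same $R$-matrix.

*Equivalence* is generated by the following operations, which preserve (1):

- multiplication by a scalar function, and $x\to-x$;
- conjugation by a constant $\mathrm{diag}(t_i)$ with $t_it_{i'}$ independent of $i$;
- the *swap* of the two basis vectors of a fork;
- for $q^2=-1$, the conjugations of Lemma 4 below.

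### 2.2 The functional equations

Write $K=K(x)$, $\tilde K=K(y)$, $D_i=K_{ii}$, $z=x/y$ and $w=xy$. The entries of $K_1R_{21}(w)\tilde K_2$ and $\tilde K_2R_{12}(w)K_1$ are
$$U^{ab}_{cd}=K_{ac}\tilde K_{bd}+\delta_{bc}\sum_if_{bi}(w)K_{ai}\tilde K_{id}+\bar f_{bc'}(w)K_{ab'}\tilde K_{c'd},$$
$$\tilde U^{ab}_{cd}=K_{ac}\tilde K_{bd}+\delta_{ad}\sum_if_{ai}(w)\tilde K_{bi}K_{ic}+\bar f_{ad'}(w)\tilde K_{ba'}K_{d'c}.$$
For $b\not\equiv a'$ and $d\not\equiv c'$, the components of (1) are
$$E[ab,cd]:\qquad U^{ab}_{cd}+f_{ab}(z)U^{ba}_{cd}=\tilde U^{ab}_{cd}+f_{cd}(z)\tilde U^{ab}_{dc}.$$

Put $\kappa_{ab}=g_bK_{ab'}$ and $\zeta=\xi/w$. Suppose that $a$ is conjugate to none of $b,c,d$, and $c$ to neither of $b,d$. Then $E[ab,c'd']$ contains no sums and becomes the equation $L(a,b,c,d)$:
$$\begin{aligned}&f_{cb}(\zeta)\kappa_{ab}\tilde\kappa_{cd}+f_{ab}(z)\big[\kappa_{bc}\tilde\kappa_{ad}+f_{ca}(\zeta)\kappa_{ba}\tilde\kappa_{cd}\big]\\&\qquad=f_{da}(\zeta)\kappa_{dc}\tilde\kappa_{ba}+f_{dc}(z)\big[\kappa_{ad}\tilde\kappa_{bc}+f_{ca}(\zeta)\kappa_{cd}\tilde\kappa_{ba}\big].\end{aligned}$$

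Call $a\not\equiv m$ a *loop index* if $\kappa_{aa}\ne0$. For $b\not\equiv a,a'$, call $\{a,b\}$ a *chord* if $\kappa_{ab}$ or $\kappa_{ba}$ is non-zero. Put $X=qx/\eta$, where $\eta^2=\xi$.

**Lemma 1.** *Let $K$ be a symmetric solution.*

*(a) On a chord, both $\kappa_{ab}$ and $\kappa_{ba}$ are non-zero. The $\kappa_{aa}$ at loop indices are constant multiples of one another.*

*(b) If a chord $\{a,b\}$, $a<b<a+N$, contains a loop index $e$, then for some constants $\gamma,\delta$*
$$\frac{\kappa_{ab}}{\kappa_{ee}}=\frac{\gamma+\delta X}{1-X^2},\qquad\frac{\kappa_{ba}}{\kappa_{ee}}=-\frac Xq\,\frac{\delta+\gamma X}{1-X^2}.$$

*(c) If $a$ is a loop index and a chord $\{c,d\}$ avoids $a,a'$, then either $\kappa_{cd}/\kappa_{aa}$ is a monomial or both $\{a,c\}$ and $\{a,d\}$ are chords.*

*(d) If $a\not\equiv m$ is not a loop index, it lies on no chords other than $\{a,c\},\{a,c'\}$ for one $c\not\equiv m$. If it lies on both, $c$ is a loop index.*

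*Proof.* Part (a) is $L(a,b,a,b)$, $L(a,a,c,c)$ and symmetry. Part (c) is $L(a,c,d,a)$.

For (b), normalize $\kappa_{aa}=1$ and put $Y=qy/\eta$. Then $L(a,a,a,b)$ reads
$$(Y^2-1)\tilde\kappa_{ab}=q(Y-X)\kappa_{ba}/X+(XY-1)\kappa_{ab}.$$
The right side is linear in $Y$, which gives the first formula, and $Y=0$ gives the second. If $e=b$, apply this to $(b,a+N)$.

For (d), $L(a,a,c,d)$ reads $f_{aa}(z)\kappa_{ac}\tilde\kappa_{ad}=f_{dc}(z)\kappa_{ad}\tilde\kappa_{ac}$. Since $f_{dc}/f_{aa}$ is not a power of $z$, we get $\kappa_{ac}\kappa_{ad}=0$ for distinct non-conjugate $c,d$.

Now suppose $a$ is joined to $c$ and $c'$, where $c$ is not a loop index; we allow $c=m$. By symmetry $a'$ is joined to them too, and if $c\ne m$ the roles of $a$ and $c$ can be exchanged. Since $n\ge3$, there is an index $k\not\equiv a,a',c,c'$. After such relabelling we may assume $k<c\le c'<a'<k+N$.

The quantity $\chi_i=\tilde U^{aa}_{ii'}$ vanishes unless $i\equiv c,c',a'$, and $\chi_c\neq0$. For $j\not\equiv a,a'$, the component of (1) in row $(a,a)$ and column $(j,j')$ is
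$$f_{aa}(z)\chi_j-f_{jj'}(z)\chi_{j'}=g_j\sum_if_{ij}(\xi/z)\chi_i/g_i.$$
Taking $j=k$ gives $\sum_i\chi_i/g_i=0$, summed over $k<i<k+N$. If $c=m$, then $j=m$ gives $q-1=\omega$. Otherwise $j=c$ and $j=c'$ give $\chi_{c'}=z\chi_c$ and $z=-g_{c'}/g_c$. Both conclusions are impossible. ∎

### 2.3 The intertwining relations

Let $h_i=E_{ii}-E_{i'i'}$ and $L_{ii}=L^*_{ii}=q^{h_i}$. For integers $i<k$ put
$$L_{ik}=\omega\Big(E_{ki}-\frac{g_i}{g_k}E_{i'k'}\Big),\qquad L^*_{ik}=\omega\Big(E_{ik}-\frac{g_i}{g_k}E_{k'i'}\Big).$$
Let $K^0_{kl}$ be the constant term of $K_{kl}$ at $x=0$. The coefficients of the expansion of $R_{12}(x/y)K_1(x)R_{21}(xy)$ at $x=0$ are the finite sums
$$T_{ij}(y)=\sum_{k\ge i,\ l\ge j}K^0_{kl}\,L_{ik}L^*_{jl}.\tag{2}$$
So (1) says that $T_{ij}(y)K(y)=K(y)T_{ij}(1/y)$ for all $i,j$. We say that $K$ *commutes* with $T_{ij}$. This is ordinary commutation when the indices occurring in $T_{ij}$ lie in one system of representatives.

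Write $i\prec k$ if $i<k$ and $\{i,k\}$ is not a fork. Since $L$ and $L^*$ vanish on a fork, (2) is a sum over $k\succeq i$, $l\succeq j$. We use three terms.

- A *node* is a pair $j\prec l$ with nothing in between in this order, taken up to translation by $N$ and reflection.
- A *corner* is a maximal position $(i,j)$ with $K^0_{ij}\ne0$.
- An index is *isolated* if its row and column have no off-diagonal entries.

**Lemma 2.** *Let $K$ be a symmetric solution.*

*(a) If $(i,j)$ is a corner with $i\equiv j\not\equiv m$, then $i$ lies on no chord. If moreover $q^2\ne-1$, then $i$ is isolated.*

*(b) Let $(c,c)$ be a corner with $c$ isolated, and let $K^0_{kl}=0$ for $k>c$, $l>c_0$, where $c_0\ge c-N$. Then each $l$ with $c_0<l<c$ is isolated and satisfies $D_l=D_c$, $D_{l'}=D_{c'}$, unless $l\equiv c'$ and $g_l=g_c$.*

*Proof.* In (a), $T_{ij}\propto q^{2h_i}$. In (b), $T_{cl}\propto q^{h_c}L^*_{lc}$. ∎

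**Lemma 3.** *Let $K$ be invertible. Suppose that each node has a representative $(j,l)$ of one of the following kinds, for a normalization of $K$ that may depend on the node.*

*(a) $K$ commutes with $L^*_{jl}$, $q^{h_j}$ and $q^{h_l}$.*

*(b) There are intervals $\mathsf A,\mathsf B$ with least elements $i,l$ such that the matrix $K^0_{\mathsf{AB}}$ is invertible and contains every non-zero $K^0_{kp}$ with $k\succeq i$, $p\succ j$. Moreover $K$ commutes with $T_{kp}$ for all $k\succeq i$, $p\succeq j$.*

*Then $K$ solves (1). Any matrix commuting with the same operators is proportional to $K$.*

*Proof.* Let $\mathcal T_{kp}$ be the coefficients of
$$R_{01}(u/x)R_{02}(u/y)K_0(u)R_{20}(uy)R_{10}(ux)$$
at $u=0$. They are given by (2) with $L,L^*$ replaced by their coproducts, and $R$ intertwines them by the Yang–Baxter equation. Also $\mathcal T_{kp}=\sum L_{kk_1}L^*_{pp_1}\otimes T_{k_1p_1}$. Hence $K$, acting on the second factor, intertwines the $\mathcal T_{kp}$ occurring in (b). The same holds for the coproducts of the operators in (a). The quotient $\Gamma$ of the two sides of (1) therefore commutes with all these operators.

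Put $e=q^{-h_l}L^*_{jl}$ and $\mathsf k=q^{h_j-h_l}$. In case (a), $\Gamma$ commutes with $e\otimes1+\mathsf k\otimes e$. In case (b), $\mathcal T_{\mathsf{AB}}$ is the product of $K^0_{\mathsf{AB}}$ and two invertible triangular matrices. The $l$-th component of $\mathcal T_{\mathsf{AB}}^{-1}\mathcal T_{\mathsf Aj}$ is $e\otimes1+\mathsf k\otimes e$ plus terms built from the $L_{ik}$ and $q^{\pm h_i}$ only.

Grade the $E_{ik}$ by the signed number of nodes from $i$ to $k$, and let $d$ be the degree of $x$. Put $x=v^d$, $y=(\epsilon v)^d$, and conjugate so that terms of degree $r$ on the two factors are multiplied by $v^r$ and $(\epsilon v)^r$. After division by $v$, our operators tend to $e\otimes1+\epsilon\,\mathsf k\otimes e$ as $v\to\infty$. A commutant can only grow in a limit. So it suffices to show that these limits have scalar commutant for generic $\epsilon$.

The $e$'s have scalar commutant on $V$. Indeed, the product of those for the nodes $(1,2)$ and $(2,3)$ has image $\mathbb Cv_1$, and $v_1$ generates $V$ under the $e$'s. The same limit taken on $V$ alone thus proves the last assertion of the lemma.

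Let $\Gamma_0+\epsilon\Gamma_1+\cdots$ be a traceless element of the commutant with $\Gamma_0\neq0$. Then $\Gamma_0=1\otimes\Gamma'$ and
$$[\Gamma_1,e\otimes1]+\mathsf k\otimes[\Gamma',e]=0.$$
In the first factor take a diagonal entry at an index not occurring in $e$; one exists because $N\ge6$. This gives $[\Gamma',e]=0$. So $\Gamma_0$ is scalar, a contradiction.

Thus $\Gamma$ is scalar, and it is constant because $\det\Gamma=1$. Let $P$ be the permutation matrix and $Q=\lim_{z\to1}(1-z)R(z)P/\omega$. Then $Q-1$ has rank at most one. Letting $y\to x$ shows that $Q$ is similar to $\Gamma Q$. Hence $\Gamma=1$. ∎

All non-diagonal families to which we apply Lemma 3 are invertible. In suitable representatives, $K(0)$ is block anti-triangular with invertible blocks.

**Lemma 4.** *Let $q^2=-1$, and let $K$ be a solution commuting with the projector onto a fork $\{b,b'\}$. Then conjugating this $2\times2$ block by any constant matrix gives another solution.*

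*Proof.* Put $e=E_{bb'}$ and $\mathsf k=q^{2h_b}$. For generic $q$ and $g_{b'}/g_b=-q^2$, the matrix $\check R=RP$ commutes with $e\otimes1+\mathsf k\otimes e$. By continuity it does so at $q^2=-1$, where $\mathsf k^2=1$ and $\mathsf ke=e\mathsf k=-e$. Multiplying by $\mathsf k\otimes\mathsf k$ shows that $\check R$ commutes with $e\otimes\mathsf k+1\otimes e$.

Equation (1) involves only $\check R$ and $K_2$, and $e\otimes\mathsf k$ commutes with $K_2$. So conjugating $K$ by $\exp(\lambda e)$ preserves (1). A swap gives the same for $E_{b'b}$, and these exponentials generate $SL_2$. ∎

## 3 General Solutions

A *cross matrix* has at most one off-diagonal entry in each row. In this section $K$ is a symmetric solution that is not a cross matrix.

### 3.1 Non-diagonal matrix elements

By Lemma 1(d), some chord $\{a,b\}$ contains a loop index $a$. Then every chord contains one. Indeed, a chord $\{c,d\}$ without a loop index is disconnected from $\{a,b\}$ by (d). So $L(a,c,d,a)$ and $L(a,c,d,b)$ make both $\kappa_{cd}/\kappa_{aa}$ and $\kappa_{cd}/\kappa_{ab}$ monomials, contradicting (b). By (b) and (c), every loop index lies on a chord.

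Normalize $K$ so that the $\alpha_a=K_{aa'}$ are constant at loop indices. By (b), the off-diagonal $K^0_{ij}$ vanish for $i+j>N+1$.

Let $a$ be a loop index, with the reflection chosen so that $a<c<a'<a+N$. Equation $E[ac,ca']$ shows that
$$\frac{xyD_a(x)}{1-xy}+\frac{D_c(x)}{1-x/y}$$
is regular at $x=0$ for generic $y$. Hence $D_c$ is regular there. It follows that if $c$ is not a loop index and $a$ is the last loop index before it, then
$$K^0_{cj}=0\qquad(j\ge a').\tag{3}$$

By Lemma 2(a), no corner is a diagonal entry at a loop index. Together with (3), this shows that each $(a,a')$ is a corner. It also shows that $K^0_{bb}=K^0_{b'b'}=0$ at a fork of loop indices.

Suppose $a$ is a loop index and $a+1$ is not. If $K^0_{k,a'-1}=0$ for all $k>a$, then
$$T_{a,a'-1}=\alpha_aq^{h_a}L^*_{a'-1,a'}+K^0_{a,a'-1}q^{h_a-h_{a+1}}.$$
The entries $(a',a)$ and $(a'-1,a)$ of its commutator with $K$ then force $K_{a'a}=0$, which is false. So some diagonal entry $K^0_{k,a'-1}$ with $k>a$ is non-zero. By (3), no loop index lies between $a$ and $k\equiv a'-1$. Every gap between loop indices is therefore symmetric about an end, and its last index gives a corner.

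Thus the loop indices form $W\cup W'$, where $W=\{\ell+1,\dots,r\}$ and $0\le\ell<r\le n$. We call the two gaps the *caps*. The inner cap $r<i<r'$ has size $M=N-2r$, and the outer cap has size $2\ell$. By Lemma 2, a cap of size at least two consists of isolated indices, and $K$ is scalar on it unless it is a fork.

### 3.2 The linear relations

Let $(a,b)$ be a node of non-conjugate loop indices, and let $\beta=K^0_{ab'}$. Then $(T_{ab'}-\beta)/\omega$ acts as $Z$ on $\langle v_a,v_b\rangle$, as $SZS$ on $\langle v_{b'},v_{a'}\rangle$, and as zero elsewhere. Here
$$Z=\begin{pmatrix}\frac{q\beta}{q+1}&-\alpha_a\\ \alpha_b&-\frac{\beta}{q+1}\end{pmatrix},\qquad S=\mathrm{diag}(1,-1).$$
On these four indices, commutation with $K$ is equivalent to
$$\begin{gathered}\alpha_a\alpha_{a'}=\alpha_b\alpha_{b'},\qquad K_{ab'}+K_{ba'}=\beta,\qquad \alpha_a(K_{b'a}+K_{a'b})=-\beta\alpha_{b'},\\ \alpha_bK_{ab}=-\alpha_aK_{ba},\qquad \alpha_bK_{b'a'}=-\alpha_aK_{a'b'},\end{gathered}\tag{4}$$
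$$D_b-D_a=\beta K_{ab}/\alpha_a,\qquad D_{a'}-D_{b'}=-\beta K_{b'a'}/\alpha_a.\tag{5}$$
The corresponding pieces of all other rows and columns must be null vectors of $Z$ and $SZS$. So if a chord leaves $\{a,b,b',a'\}$, then
$$q\beta^2=(q+1)^2\alpha_a\alpha_b.\tag{6}$$

At the inner end put $G=g_r/g_{r'}$ and $\alpha=\alpha_r$. There are four cases.

**$M\ge2$.** With $c=r'-1$ and $p=K^0_{cc}$,
$$T_{rc}/\omega=v_c(p\,v_r^*+\alpha v_{r'}^*)-(\alpha v_r+pG\,v_{r'})v_{c'}^*.$$
The two brackets must be left and right eigenvectors of $K$, with eigenvalues $D_c$ and $D_{c'}$. This gives $D_c=D_{r'}+p$ and
$$pK_{ri}+\alpha K_{r'i}=0=\alpha K_{ir}+pGK_{ir'}\qquad(i\ne r,r').\tag{7}$$
Since $r$ lies on a chord, (7) determines $p$. At a fork the swapped relation therefore has the same $p$, and so $D_c=D_{c'}$ there too. The remaining conditions are
$$\alpha_r\alpha_{r'}=p^2G,\qquad D_r+pG=D_{r'}+p.\tag{8}$$

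**$M=0$, no fork.** Put $p=K^0_{nn}/(1-G)$. Then $T_{nn}-K^0_{nn}$ is a non-zero multiple of $\begin{pmatrix}p&\alpha\\ \alpha_{n'}&pG\end{pmatrix}$. Again we get (7) and (8).

**$M=0$, a fork.** The relations are those above for the two nodes $(n-1,n)$ and $(n-1,n')$.

**$M=1$.** Put $p=K^0_{mm}$ and $K^0_{nm}=(q+1)\hat\beta$. On $\langle v_n,v_m,v_{n'}\rangle$,
$$\frac{T_{nm}-K^0_{nm}}{\omega}=\begin{pmatrix}q\hat\beta&-q^{1/2}\alpha&0\\ p&0&\alpha\\ 0&-q^{-1/2}p&-\hat\beta\end{pmatrix}.$$
The pieces of the other columns and rows must be multiples of its null vectors $(\alpha,q^{1/2}\hat\beta,-p)^t$ and $(-p,q\hat\beta,q\alpha)$. The $3\times3$ block of $K$ must be a polynomial in this matrix, which means
$$\alpha_n\alpha_{n'}=p^2G,\qquad K_{nm}+q^{1/2}K_{mn'}=(q+1)\hat\beta,\tag{9}$$
$$q^{1/2}\alpha K_{mn}=-pK_{nm},\qquad q^{1/2}\alpha K_{n'm}=-pK_{mn'},\tag{10}$$
$$D_m=D_n+pG+q^{1/2}\hat\beta K_{nm}/\alpha=D_{n'}+p+\hat\beta K_{mn'}/\alpha.\tag{11}$$

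### 3.3 The $K$-matrices

Choose non-zero $u_i$ for $i\in W\cup W'$, with $u_{a+1}u_{(a+1)'}=-u_au_{a'}$ for $\ell<a<r$. Let $u_m$ be arbitrary if $M=1$, and zero otherwise. Let $\nu=1$, except that $\nu\neq0$ is arbitrary if $|W|=2$ and $u_m=0$. Put $\lambda_i=u_iu_{i'}/g_{i'}$.

For $i\ne j$ in $W\cup W'\cup\{m\}$ set
$$K_{ij}=\frac{u_iu_{j'}}{g_{j'}}\times\begin{cases}1/(1-X),&i<j',\\ \nu/(q+1),&i=j',\\ -X/\big(q(1-X)\big),&i>j'.\end{cases}\tag{12}$$
The diagonal entries are
$$D_i=\Delta_++\frac{\lambda_i}{\nu(1-X)}\quad(i\in W),\qquad D_i=\Delta_--\frac{X\lambda_i}{q\nu(1-X)}\quad(i\in W').\tag{13}$$
The functions $\Delta_\pm$ are fixed by two linear equations, in which $a=\ell+1$:
$$\begin{aligned}D_{\rm in}&:=D_r-\frac{\nu\lambda_r}{q+1}+\frac{\lambda_m}{1-X}=D_{r'}-\frac{\nu\lambda_{r'}}{q+1}-\frac{X\lambda_m}{q(1-X)},\\ D_{\rm out}&:=D_a+\frac{\nu\eta\lambda_a}{(q+1)x}=\frac{D_{a'}}{x^2}+\frac{\nu\lambda_{a'}}{(q+1)\eta x}.\end{aligned}\tag{14}$$
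Finally, $D_i=D_{\rm in}$ for $r<i<r'$ and $D_i=D_{\rm out}$ for $1-\ell\le i\le\ell$. All other entries vanish.

These formulas take the same form at the outer end if $u_{i+N}=-\eta u_i$. By (14), $\Delta_\pm$ are regular at $0$ and $\Delta_-(0)=0$, so the corners are those of Section 3.1. Substitution gives (4)–(11) and the null-vector conditions, with
$$\beta=u_au_b/g_b,\qquad p=-\nu\lambda_{r'}/(q+1),\qquad (q+1)\hat\beta=u_nu_m/g_m.$$
Lemma 3 applies, with kind (a) inside the caps and one-element $\mathsf A,\mathsf B$ elsewhere. So (12)–(14) solves (1).

Conversely, let $K$ be as in Section 3.1. The case where $|W|=2$ and there is a fork of loop indices is treated in Section 6.1. By the uniqueness in Lemma 3, it suffices to match the constants entering the operators $T$ above.

Suppose $|W|\ge3$, or $m$ lies on a chord. By Lemma 1(c), a chord leaves every node of loop indices. So (6) holds, and we can choose the $u_a$, $a\in W$, to reproduce all $\alpha_a$ and $\beta$ with $\nu=1$.

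Otherwise $|W|=2$, and the extra parameter $\nu$ lets us match $\alpha_a,\alpha_b$ and any $\beta\neq0$. If $\beta=0$, the constants are those of a type I matrix of Section 4.3, so $K$ would be a cross matrix.

Next $u_m$ is fixed by $\hat\beta$, and $u_{r'}$ by $p$, or at a fork of loop indices by the second $\beta$. Relations (4), (6), (8) and (9) show that the $\alpha_{a'}$ then agree. At the outer end, the same relations fix the one remaining constant up to sign. That sign is matched by the choice of $\eta$. Hence $K$ is proportional to (12)–(14).

## 4 Reduced Solutions

Now let $K$ be a symmetric solution that is a non-diagonal cross matrix. Its off-diagonal entries define an involution $\sigma$. By Lemma 1, $\sigma$ commutes with conjugation and fixes $m$. We call its two-element orbits *pairs*. Put
$$\varphi(x)=\frac{sx+t}{x^2-1}.$$

### 4.1 Non-diagonal matrix elements

Fix a pair $a<b<a+N$, and normalize $K_{ab}=1$, $K_{ba}=\pi$. An index $c\not\equiv a,b,a',b'$ is *inside* if $a<c<b$, and *outside* if $b<c<a+N$.

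For a pair $\{c,d\}$ of such indices, $E[ac,db]$ shows that $K_{cd}$ is constant if $d$ is inside, and a multiple of $x$ if $d$ is outside. By symmetry, $c$ and $d$ lie on the same side. So two pairs can cross only if they are mirror images.

For $c$ inside, $E[ac,cb]$ reads
$$(x-y)\big(xyD_a(x)+D_b(y)\big)=y(1-xy)\big(D_c(x)-D_c(y)\big).$$
Letting $x\to0$ and $y\to0$ in turn expresses $D_b$ and $D_a$ through $D_c$, and then the variables separate. The result is
$$D_a=\varphi+\rho/x,\qquad D_b=\varphi+t-\rho x,\qquad D_c=\varphi+\tau_c,\tag{15}$$
with constants $s,t,\rho,\tau_c$. Let $\pi_c=K_{c,\sigma c}K_{\sigma c,c}$, or $\pi_c=0$ if $c$ is isolated. The residue of $E[ac,ca]$ at $xy=1$ gives
$$\pi+\rho(\rho+s)=\pi_c+\tau_c(\tau_c-t).\tag{16}$$
Outside indices are treated by applying this to $(b,a+N)$.

If $b\not\equiv a'$, the pole of $E[aa,ab]$ at $x=0$ gives $q^2\rho=\rho$. If there are both inside and outside indices, comparing the two versions of (15) also gives $\rho=0$. In these cases we obtain the *standard form*
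$$D_a=\varphi,\quad D_b=\varphi+t,\quad D_c=\varphi+\tau_c\ \text{(inside)},\quad D_c=\varphi+t+\tilde\tau_cx\ \text{(outside)}.\tag{17}$$
At isolated indices, $\pi=\tau_c(\tau_c-t)$ or $\pi=\tilde\tau_c(\tilde\tau_c-s)$ respectively.

There remain the *terminal* pairs, made of two neighbours $b,b'$ at an end. After renormalization, (15) says that $K$ acts on such a pair as $\varphi+C$, with $C$ constant and $\operatorname{tr}C=t$. In (16), $-\det C$ replaces the left side. If the pair is not in standard form, then $(b',b')$ is a corner, so $q^2=-1$ by Lemma 2(a). Lemma 4 then lets us conjugate $C$, and if $\det C\ne0$ we bring it to standard form.

Suppose $\det C=0$. Then no other pair is in standard form: its first index would have $\tau_c=0$, and (16) would give $\pi_c=0$. So the only other possible pair is terminal, with a singular matrix of trace $s$. We cannot have $s=t=0$, since (16) would make $K$ singular. Diagonalize each block of non-zero trace.

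Then either $K$ is diagonal or, possibly after exchanging the ends, $t=0$, $C=E_{bb'}$, and every $D_i$ is $\varphi$ or $x^2\varphi$. In the latter case, a limit of diagonal conjugations removes $C$. By Section 5 the resulting diagonal solution is (D0) up to a swap. So $K$ is the special solution (25).

From now on all pairs are in standard form.

### 4.2 Position of the pairs

A pair with $b\not\equiv a'$ and its mirror image occupy indices $i,j,j',i'$ with $1\le i<j\le n$. By (17), the block of $K$ on any other pair or isolated index has order $0$ at $x=0$ if it is inside, and order $1$ if it is outside. Adding $N$ to its indices raises the order by $2$. We compare these orders for the two mirror pairs.

*First kind: $\{i,j'\}$ and $\{j,i'\}$.* Let $o$ be the order of $K_{ji'}/K_{ij'}$. An index in $(i,j)$ gives $o=1$. An index in $(j,j')$ or $(i',i+N)$ gives $o=0$. So either $j=i+1$, or $N$ is even and $(i,j)=(1,n)$.

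*Second kind: $\{i,j\}$ and $\{j',i'\}$.* Let $o$ be the order of $K_{j'i'}/K_{ij}$. An index in $(i,j)$, or a pair joining $(j,j')$ to $(i',i+N)$, gives $o=1$. A block within $(i',i+N)$ gives $o=0$, and a block within $(j,j')$ gives $o=2$. If $o=0$, then $N$ is even and $(i,j)=(n-1,n)$. The case $o=2$ is the same at the other end.

Consider the first kind with $(i,j)=(1,n)$, or the second kind with $o=0$. Normalizing $K_{\sigma(n'),n'}=1$ gives
$$T_{\sigma(n'),n}\propto(1-g_n/g_{n'})E_{nn'}.$$
Since $n$ is not isolated, the end must be a fork. A swap turns the first case into the second kind with $o=1$. It turns the second case into the first kind with $j=i+1$.

After these swaps, suppose a pair of the second kind occurs. Then $(j,j')$ is matched with $(i',i+N)$ without crossings. So $N$ is even and $\sigma(k)=n+1-k$ for $k\le i$. This leads to type II. Otherwise we get type I.

### 4.3 The $K$-matrices of type I

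Divide $W=\{\ell+1,\dots,r\}$ into *letters*, each a single index $a$ or two indices $a,b=a+1$. Let $J$ be the sum over the letters of
$$\alpha E_{aa'}+\bar\alpha E_{a'a}\qquad\text{or}\qquad\alpha(E_{ab'}-E_{ba'})+\bar\alpha(E_{b'a}-E_{a'b}).$$
Each letter has its own $\alpha,\bar\alpha$, with a common product $\alpha\bar\alpha=\pi\ne0$. Thus $J^2=\pi$ on $W\cup W'$. With $\Pi$ the projector onto $W'$, set
$$K=\begin{cases}\varphi+J+t\Pi&\text{on }W\cup W',\\ \varphi+\tau_i&\text{for }r<i<r',\\ \varphi+t+\tilde\tau_ix&\text{for }(\ell+1)'<i\le\ell+N.\end{cases}\tag{18}$$
Put $\vartheta=q$ for a single letter and $\vartheta=-q^{-1}$ for a double letter. We require that
$$\text{all letters have the same }\vartheta.\tag{19}$$
The $\tau_i$ must all be equal, unless the inner cap is a fork. With $G=g_r/g_{r'}$, we require
$$\begin{cases}\pi=\tau_i(\tau_i-t)\ \text{ and }\ \vartheta\tau_{i'}=qG(\tau_i-t),&\text{if the cap is non-empty},\\ t=0,&\text{if it is empty, }qG=\vartheta\text{ and }q^2\ne-1.\end{cases}\tag{20}$$
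The same conditions apply at the outer end, with $s$, $\tilde\tau_i$ and $g_{(\ell+1)'}/g_{\ell+1+N}$ in place of $t$, $\tau_i$ and $G$.

*Necessity of (18).* For a pair of the first kind with $b=a+1$, we have $T_{bb'}\propto E_{ab}-E_{b'a'}$. This gives the signs in $J$ and equal diagonal entries. The letters are nested, so (16) and (17) give common $\varphi,t,\pi$. An isolated index between two letters would have $D_c(\infty)=0$ by the outside formula. Then $\tau_c=0$ and $\pi=0$, so there are no gaps. Lemma 2(b) makes $K$ scalar on each cap that is not a fork.

*Conditions (19) and (20).* Let $i$ lie in a letter. If another letter follows, with value $\tilde\vartheta$ and first index $j'$, then (2) gives
$$T_{ij}/\omega=JE_{ji}+E_{ji}J-\frac{g_j}{g_{i'}}\big(\vartheta JE_{i'j'}+\tilde\vartheta E_{i'j'}J\big).$$
This commutes with $\Pi$. Since $J^2=\pi$, it commutes with $J$ exactly when $\vartheta=\tilde\vartheta$.

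If a cap with last index $j$ follows, then
$$T_{ij}/\omega=E_{ji}(J+\tau_j-t)-\frac{g_j}{g_{i'}}\big(\vartheta J+qG(\tau_j-t)\big)E_{i'j'}.$$
The first term commutes with $K$ because $\pi=\tau_j(\tau_j-t)$. The second does so exactly when $\vartheta\tau_{j'}=qG(\tau_j-t)$. At a fork we also use the swapped relation.

If the cap is empty, there are two cases.

- For a single last letter, $T_{nn}=\omega q(1-G)(\alpha E_{nn'}+\bar\alpha E_{n'n})-tq^{2h_n}$. This always commutes with $K$ if $G=-q^{-2}$. If $G=1$ and $q^2\ne-1$, it does so only for $t=0$.
- For a double last letter $\{a,b\}$, $T_{bb}$ acts up to constants as $\omega q(J+t\Pi)$ on $\langle v_b,v_{a'}\rangle$ and as $\omega q^{-1}(GJ+t\Pi)$ on $\langle v_a,v_{b'}\rangle$. So $t(G-1)=0$. When $G\ne1$ and $t=0$, also $T_{ab}\propto JE_{ba}+E_{ba}J$ commutes with $K$.

*Sufficiency.* Apply Lemma 3 as follows. Use kind (a) inside the caps, and $\mathsf A=\{b\}$, $\mathsf B=\{a'\}$ inside a double letter. For the node following a letter, take $\mathsf A$ to be the letter and $\mathsf B=\mathsf A'$. At a fork within $W\cup W'$, use the swapped data for a single letter, and $T_{bb}$ for a double letter.

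The operators in the required ranges are those just computed, and those internal to a letter or a cap. The internal ones are built from $q^{h_a-h_b}$, $E_{ab}-E_{b'a'}$ and its transpose, or act within a cap. All of them commute with $K$.

This leaves $q^2=-1$ with a single letter at a fork and $t\ne0$. For $t^2+4\pi\ne0$, Lemma 4 turns that letter into a fork cap satisfying (20), and continuity gives the rest. If it is the only letter, $K$ is instead a specialization of the same solution for $\mathcal C_n^{(1)}$ or $\mathcal A_{2n}^{(2)}$ at generic $q$.

### 4.4 The $K$-matrices of type II

Let $N=2n$ with $g_1/g_0=g_{n'}/g_n$. Take $1\le\ell\le n/2$, $M=n-2\ell$ and $\sigma k=n+1-k$. On $\mathbb C^n$ put
$$J=\sum_{k\le\ell}(\alpha_kE_{k,\sigma k}+\bar\alpha_kE_{\sigma k,k}),\qquad\alpha_k\bar\alpha_k=\pi\ne0.$$
Let $\Pi$ and $\Pi_0$ project onto the last $\ell$ and the middle $M$ coordinates. The solution is
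$$\begin{gathered}K=(\varphi+J+t\Pi+\tau\Pi_0)\oplus\big(\varphi+t+x(J+s\Pi+\tilde\tau\Pi_0)\big),\\ \pi=q^M\tau\tilde\tau,\qquad t=\tau-q^M\tilde\tau,\qquad s=\tilde\tau-q^M\tau.\end{gathered}\tag{21}$$

To derive it, let $\ell$ be the largest index $i$ of a pair of the second kind. The middle indices are then isolated, and $K$ is scalar on each middle block by Lemma 2(b). We have
$$T_{0n}/\omega=(1-g_n/g_{n'})K^0_{0n'}E_{nn'}+(1-g_0/g_1)K^0_{1n}E_{10}.$$
Commutation forces $g_1/g_0=g_{n'}/g_n$. Unless the ends are forks, it also gives the pairs $\{1,n\}$ and $\{0,n'\}$ the same $\varphi,t,\pi$. If $\ell\ge2$, this follows from Section 4.1 in any case. The case $\ell=1$ with two forks is treated in Section 6.2.

So $K$ has the form of the first line of (21), except that the second $J$ has coefficients $\tilde\alpha_k$ and $\pi/\tilde\alpha_k$. For $k<\ell$ and $j=\sigma k-1$,
$$T_{kj}/\omega=\alpha_kE_{j,\sigma k}+\alpha_{k+1}E_{k+1,k}-q^{-1}\big(\alpha_kE_{k+n,k+n+1}+\alpha_{k+1}E_{\sigma k+n,j+n}\big).$$
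This commutes with $K$ exactly when $\tilde\alpha_k/\alpha_k=\tilde\alpha_{k+1}/\alpha_{k+1}$. Call the common ratio $\lambda$.

For $M\ge1$ and $j=\sigma\ell-1$,
$$T_{\ell j}/\omega=v_j\big((\tau-t)v_\ell^*+\alpha_\ell v_{\sigma\ell}^*\big)-q^{-1}\big(\alpha_\ell v_{\ell+n}+q^{-M}(\tau-t)v_{\sigma\ell+n}\big)v_{j'}^*.\tag{22}$$
This commutes with $K$ exactly when $\tau\tilde\tau=\lambda q^{-M}\pi$. The relation with all indices shifted by $n$ replaces $\lambda$ by $\lambda^{-1}$, so $\lambda^2=1$.

For $M=0$, $T_{\ell\ell}$ acts on the two middle pairs, up to constants, as $\omega q(J+t\Pi)$ and $-\omega q^{-1}(J-t\Pi)$. This gives $\lambda^2=1$ and $s=-\lambda t$.

The change $x\to-x$ makes $\lambda=1$, and we obtain (21). Conversely, (21) commutes with these operators and with their shifts by $n$. At forks, swapping both ends merely exchanges $\alpha_1$ and $\bar\alpha_1$. Together with kind (a) in the middle blocks, this covers every node, so Lemma 3 applies.

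## 5 Diagonal Solutions

Put $\mu_\alpha=x(x+\alpha)/(1+\alpha x)$. The diagonal solutions are the following, placed at either end.

- **(D0)** The identity on $N$ consecutive indices centred at an end.
- **(D1)** $\mathrm{diag}(1,\dots,1,\mu_\alpha,\dots,\mu_\alpha,x^2,\dots,x^2)$, with $\mu_\alpha$ on a cap $r<i<r'$ and $\alpha^2=1/(\xi q^2G^2)$, where $G=g_r/g_{r'}$. A fork cap may instead carry $\mu_\alpha,\mu_{\bar\alpha}$ with $\alpha\bar\alpha=1/(\xi q^2G^2)$.
- **(D2)** For $N=2n$ and $g_1/g_0=g_{n'}/g_n$, the matrix with $n$ entries $1$ followed by $n$ entries $\mu_\alpha$, for any $\alpha$.

Up to equivalence and limits, these are the solutions of [5, Section 5]. As (1) is algebraic in $q$, they are solutions for every $q$. We prove that there are no others.

For non-conjugate $i<j<i+N$, equation $E[ij,ji]$ says that $A=D_j/(xD_i)$ satisfies
$$(x-y)\big(A(x)A(y)-1\big)=(xy-1)\big(A(x)-A(y)\big).$$
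Hence $D_j/D_i=\mu_\alpha$ with $\alpha\in\mathbb C\cup\{\infty\}$. So the orders $o_i$ of the $D_i$ at $x=0$ satisfy $o_i\le o_j$, with equality only if $D_i=D_j$.

Suppose $o_b>o_{b'}$ for neighbours $b<b'$ at an end. Normalizing $o_{b'}=0$ gives $T_{b'b}\propto L^*_{bb'}$. So they form a fork, and we swap them.

Now $o$ is non-decreasing and $o_{i+N}=o_i+2$, so it has at most two level sets per period. By Lemma 2(b), reflection permutes the level sets, and $K$ is scalar on each one that is not a fork. One level set gives (D0).

With two level sets, let $r<c<r+N$ be their last indices, with $c$ in one of minimal size. Let $D_c/D_r=\mu_\alpha$ and normalize $D_r=1/x$. With $\epsilon=0$ for $c\equiv m$ and $\epsilon=1$ otherwise,
$$T_{cr}/\omega=(\alpha+y^{-1})E_{rc}-\Big(\frac{\alpha g_r}{q^\epsilon g_c}+\frac{g_c}{q\xi g_ry}\Big)E_{c'r'}.$$
Hence $D_{r'}/D_{c'}=\mu_{\tilde\alpha}$ with $\tilde\alpha=\alpha\xi q^{1-\epsilon}(g_r/g_c)^2$. If reflection preserves the level sets, this is the condition in (D1). If it exchanges them, then $r=n$, $c=N$ and $\tilde\alpha=\alpha$, which is the condition in (D2).

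## 6 Special Cases

### 6.1 General solutions at a fork with $|W|=2$

Let the loop indices be $a,b,b',a'$, with $\{b,b'\}$ a fork and $a=b-1$. By (4), an equivalence gives $\alpha_a=q$, $\alpha_b=\alpha_{b'}=1$ and $\alpha_{a'}=q^{-1}$. Put
$$\gamma=K^0_{ab'},\quad\delta=K^0_{ab},\quad A=\gamma+\delta X,\quad B=\delta+\gamma X,\quad\Omega=1-X^2.$$
The solution acts on these four indices as
$$D+\frac1{q\Omega}\begin{pmatrix}0&qB&qA&q^2\Omega\\-B&\gamma B&q\Omega&-qXB\\-A&q\Omega&\delta A&-qXA\\ \Omega&XB&XA&AB\end{pmatrix}.\tag{23}$$
On $a'-N<i<a$ it acts as $D-1/X$, where $D$ is determined by
$$x^2(D-1/X)=D+AB/(q\Omega)-X.$$
For arbitrary $\gamma,\delta$, this satisfies (4) and (5) at both nodes, and (7) and (8) at the other end. The two signs of $p$ there correspond to $\pm\eta$. Lemma 3 gives existence and uniqueness as in Section 3.3.

### 6.2 Type II with $\ell=1$ and two forks

Apply (17) separately to the pairs $\{1,n\}$ and $\{0,n'\}$. After normalization, $K$ equals $1$ on $2\le i<n$ and $x(1+\lambda x)/(x+\lambda)$ on $n'<i<N$, with $\lambda\ne0$. On the two pairs, labelled $k=1,2$, it equals
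$$1-\frac{x^2-1}{(x+\lambda)(x-\alpha_k\bar\alpha_k/\lambda)}\begin{pmatrix}1&-\alpha_k\\-\bar\alpha_k&\alpha_k\bar\alpha_k\end{pmatrix},\qquad\alpha_1\alpha_2=\bar\alpha_1\bar\alpha_2=q^{n-2}\lambda.\tag{24}$$
The two constraints are exactly commutation with (22) and with its shift by $n$. Swapping both forks exchanges $k=1$ and $k=2$. So all nodes are covered, and Lemma 3 applies.

### 6.3 The case $q^2=-1$

For even $N$, Section 4.1 also produced the solution
$$K=1+(x-x^{-1})E_{bb'},\tag{25}$$
written in a basis centred at the fork $\{b,b'\}$. It is the limit of the type I solution with $n$ single letters and $t=0$, as all off-diagonal coefficients but one tend to zero. Its symmetric forms arise from Lemma 4.

More importantly, $q=-q^{-1}$ makes (19) vacuous, so **single and double letters can be mixed in any order**. For $\ell=0$ and $r=n$, the number of such words is the Fibonacci number $F_{n+1}$, where $F_1=F_2=1$. For $q^2\ne-1$ at most two of them occur. Distinct words are inequivalent, since every equivalence preserves which conjugate pairs of indices are coupled. The solutions are regular when $s+t\ne0$.

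A mixed word is not a limit of solutions with $q^2\neq-1$, symmetric or not. Take a single letter $a$ and a double letter $\{c,d\}$, with representatives $a<c<d<a+N$. In a nearby solution, $\kappa_{aa}$ and $\kappa_{cd}$ are non-zero. Neither $c$ nor $d$ is a loop index, because the functions in Lemma 1(b) cannot tend to a non-zero constant. So $L(c,c,a,d)$ shows that $\{a,c\}$ is not a chord.

Then $L(a,c,d,a)$ and $L(a,d,c,a)$ make $\kappa_{cd}/\kappa_{aa}$ and $\kappa_{dc}/\kappa_{aa}$ constant. Now $L(a,a,c,d)$ gives $\kappa_{dc}=q\kappa_{cd}$, while $L(c,d,c,d)$ gives $\kappa_{dc}=-\kappa_{cd}/q$. Hence $q^2=-1$.

Finally, for even $N$ the word of $n$ single letters has the parameters $\alpha_1,\dots,\alpha_n,\pi,s,t$, up to a common scale. Lemma 4 adds one parameter at each end, giving $n+4$ in all.

## 7 Conclusion

Sections 3–6 prove the theorem. For $n\ge3$ the results are as follows.

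- For $q^2\ne\pm1$, the symmetric solutions are (12)–(14), the type I words with one kind of letter, (21), (D0)–(D2), (23) and (24). The list has the same form at roots of unity as at generic $q$, and no family has more than $n+2$ free parameters. The general solutions of [5] correspond to $\ell=0$, $r=n$ in (12)–(14).
- For $q^2=-1$, one must add all mixed words, the solution (25), and the conjugates given by Lemma 4. The number of inequivalent families grows exponentially with $n$. For even $N$, the largest family has $n+4$ free parameters.
- The node between a single and a double letter corresponds to the $A_2$ configuration that is excluded from generalized Satake diagrams. The description proposed in [6] therefore does not extend to $q^2=-1$.

We have not classified the non-symmetric solutions, such as the triangular ones. The ranks $n\le2$ and the series $\mathcal A_{n-1}^{(1)}$ and $\mathcal D_{n+1}^{(2)}$ are also outside the theorem.
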